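\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[First passage times of perpetuity sequences]{Uniform limit theorems for first passage times of perpetuity sequences with real matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_n=Q_1+M_1Q_2+\dots+M_1\cdots M_{n-1}Q_n$ be generated by i.i.d.\ pairs of real matrices and real vectors, and let $\tau_u$ be the first time at which a norm or a linear form of $V_n$ exceeds $u$. Mentemeier and Xiao obtained limit theorems for $\tau_u$ when all entries are nonnegative. We allow entries of both signs, under a condition satisfied by every irreducible set of matrices, invertible or not. Under Kesten's moment conditions with index $\alpha$, we show that the conditioned central limit theorem at scale $\sqrt{\log u}$ holds if and only if $\E\|M_1\|^\alpha(\log^+\|M_1\|)^2<\infty$. We then give a single asymptotic formula for $\P(\tau_u\le n)$, valid uniformly across the normal, moderate and lower large deviation zones under sharp moment conditions, and we determine exactly when its constant is positive. Local limit theorems are also obtained.
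\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix $d\ge1$, and write $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\|\cdot\|$ for the Euclidean scalar product, norm and operator norm on $\R^d$. Let $(M,Q),(M_1,Q_1),(M_2,Q_2),\dots$ be i.i.d., where $M$ is a real $d\times d$ matrix and $Q\in\R^d$ may depend on $M$. Put $\Pi_0=\mathrm{Id}$, $V_0=0$ and
\[
\Pi_n=M_1\cdots M_n,\qquad V_n=\sum_{k=1}^n\Pi_{k-1}Q_k .
\]
A \emph{gauge} is a Lipschitz function $\phi:\R^d\to[0,\infty)$ with $\phi(cv)=c\phi(v)$ for $c\ge0$. We fix a gauge and study
\[
\tau_u=\inf\{n\ge1:\phi(V_n)>u\}.
\]
A norm gives the exit time from a ball, and $\phi=\langle y,\cdot\rangle^+$ gives the passage time in the direction $y$.

The power tail of $\lim V_n$ goes back to Kesten \cite{Kes}; see also Goldie \cite{Gol} and Guivarc'h and Le Page \cite{GL}. For $d=1$ and $M>0$, Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} proved a conditioned central limit theorem and precise lower large deviations for $\tau_u$. In the same setting, Korshunov \cite{Kor} weakened the moment assumptions of the central limit theorem, and pointwise asymptotics were found in \cite{BDZ} under density assumptions. For related finite-time approximations for random walks and Markov chains, see H\"oglund \cite{Hog} and Borovkov and Korshunov \cite{BK}.

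The closest work is that of Mentemeier and Xiao \cite{MX}, who proved such theorems for $d>1$ using the large deviation results of \cite{XGL1,XGL2}. They take $M$ nonnegative with no zero row or column, and $Q$ nonnegative, and they point out that vectors $Q$ and matrices with negative entries are not covered. Their central limit theorem needs moments of order greater than Kesten's index $\alpha$. Their large deviation theorem concerns a shrinking neighbourhood of a fixed speed, and at the saddle point $s$ it needs moments of order greater than $2s$. For directional passage times, both theorems also require comparable entries in each column of $M$.

We improve these results in three ways.
\begin{itemize}
\item $M$ and $Q$ may have entries of either sign, and $\phi$ is any gauge. Neither invertibility, nor proximality, nor strong irreducibility is assumed.
\item The moment conditions are sharp. For the central limit theorem we find a necessary and sufficient one (Theorem \ref{T:clt}).
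\item One formula holds uniformly from the large deviation zone to the normal zone, and thus covers all moderate deviations in between (Theorem \ref{T:ld}).
\end{itemize}
We do not study the rate of decay of late passage probabilities, which is a different problem \cite{BCDZ,BDZ}.

\subsection{Assumptions and preliminaries}
Let $\mu$ be the law of $M$. Let $\Gamma_n$ be the set of products of $n$ elements of $\supp\mu$, with $\Gamma_0=\{\mathrm{Id}\}$, and let $\Gamma=\bigcup_{n\ge0}\Gamma_n$. The closure $\cS$ of $\{cg:c\ge0,\ g\in\Gamma\}$ is a semigroup.

\medskip\noindent\textbf{A1.} \emph{For all nonzero $a,b\in\cS$ there is $g\in\Gamma$ with $agb\ne0$.}\medskip

This holds if $\Gamma$ is \emph{irreducible}, that is, if it preserves no subspace other than $\{0\}$ and $\R^d$. It also holds if $\Gamma$ is \emph{positively irreducible}, meaning that $M$ is nonnegative and for all $i,j$ some $g\in\Gamma$ has $g_{ij}>0$. The latter case contains the setting of \cite{MX}.

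When $\E\|M\|^s<\infty$, set $\kappa(s)=\lim_n(\E\|\Pi_n\|^s)^{1/n}$ and $\Lambda=\log\kappa$. We use Kesten's moment conditions.

\medskip\noindent\textbf{A2.} \emph{There is $\alpha>0$ with $\E\|M\|^\alpha\log^+\|M\|<\infty$, $\E|Q|^\alpha<\infty$ and $\kappa(\alpha)=1$.}\medskip

Call $(l,t)\in\Z\times\R$ a \emph{period} if there are nonzero $g_j\in\Gamma_{n_j}$ and $h_j\in\Gamma_{n_j+l}$ such that $\|h_j-e^tg_j\|/\|g_j\|\to0$.

\medskip\noindent\textbf{A3.} \emph{The second coordinates of the periods generate a dense subgroup of $\R$.}

\smallskip\noindent\textbf{A4.} \emph{The periods generate a dense subgroup of $\Z\times\R$.}\medskip

Clearly A4 implies A3. If $g\in\Gamma_l$ has a simple dominant eigenvalue $\lambda_g>0$, then its powers show that $(l,\log\lambda_g)$ is a period. So the non-arithmeticity condition of \cite{MX} implies A3. For $d=1$ and $M>0$, A3 says that $\log M$ is non-arithmetic, and A4 says that it is non-lattice. For $s\ge\alpha$ we shall also consider the condition
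\begin{equation}\tag{M$_s$}
\E\|M\|^s(\log^+\|M\|)^2<\infty,\qquad \E|Q|^s<\infty .
\end{equation}
We show in Section 2 that under A1--A3 the number $\rho=1/\Lambda'(\alpha)$ lies in $(0,\infty)$, and that so does $\sigma_s=\sqrt{\Lambda''(s)}$ under (M$_s$). At an endpoint of the domain, derivatives are one-sided.

When signs are allowed, $\phi(V_n)$ may be bounded, so we need a condition linking $\phi$ to the model. Let $p$ be the least rank of a nonzero element of $\cS$, and let $\cJ=\{a\in\cS:\operatorname{rank}a\le p\}$. Let $\cR=\bigcup_n\supp V_n$, and let $\cR_\infty$ be the set of limits of $v_j/|v_j|$ with $v_j\in\cR$ and $|v_j|\to\infty$.

\medskip\noindent\textbf{N.} \emph{There are $a\in\cJ$ and $x\in\cR_\infty$ with $\phi(ax)>0$.}\medskip

This condition is automatic in the usual cases, including those of \cite{MX}; see Example \ref{E:N}.

\subsection{Growth of moments}
The next lemma defines our constants and shows that N is exactly the condition for their positivity.

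\begin{lemma}\label{L:D}
Assume A1--A3 and $\E(\|M\|+|Q|)^{\bar s}<\infty$ for some $\bar s\ge\alpha$. Then
\[
D(s)=\lim_{m\to\infty}\frac1m\sum_{n=1}^m\frac{\E\max_{k\le n}\phi(V_k)^s}{1+\kappa(s)+\dots+\kappa(s)^{n-1}}
\]
exists, and is finite and continuous on $[\alpha,\bar s]$. If N fails, then $D\equiv0$. If N holds, then $D>0$ on $[\alpha,\bar s]$ and $\limsup_{u\to\infty}u^\alpha\P(\tau_u<\infty)>0$.
\end{lemma}

\subsection{Central limit theorem}
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{T:clt}
Assume A1--A3 and N. If $\E\|M\|^\alpha(\log^+\|M\|)^2<\infty$, then $\P(\tau_u<\infty)\sim\alpha^{-1}\rho D(\alpha)u^{-\alpha}$ and, for every $x\in\R$,
\[
\lim_{u\to\infty}\P\Big(\frac{\tau_u-\rho\log u}{\sigma_\alpha\rho^{3/2}\sqrt{\log u}}\le x\;\Big|\;\tau_u<\infty\Big)=\Phi(x).
\]
If $\E\|M\|^\alpha(\log^+\|M\|)^2=\infty$, then the laws of $(\tau_u-\rho\log u)/\sqrt{\log u}$ given $\tau_u<\infty$ are not even tight as $u\to\infty$.
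\end{theorem}

The first assertion contains the conditioned law of large numbers $\tau_u/\log u\to\rho$.

\subsection{Precise large deviations}
For $\beta=1/\Lambda'(s)$ with $s\ge\alpha$, put $I(\beta)=s-\beta\Lambda(s)$ and
\[
\mathscr C(\beta)=\frac{D(s)}{s\sigma_s(\kappa(s)-1)}\sqrt{\frac{2(I(\beta)-\alpha)}{\beta}}\quad(\beta<\rho),
\qquad \mathscr C(\rho)=\frac{\rho D(\alpha)}{\alpha}.
\]
The function $\mathscr C$ is continuous, also at $\rho$.

\begin{theorem}\label{T:ld}
Assume A1--A3, N and \textup{(M$_{\bar s}$)} for some $\bar s>\alpha$, and set $\bar\beta=1/\Lambda'(\bar s)$. If A4 holds, then as $u\to\infty$, uniformly over the integers $n$ with $\beta:=n/\log u\in[\bar\beta,\rho]$,
\begin{equation}\label{main}
\P(\tau_u\le n)\sim\mathscr C(\beta)\,u^{-\alpha}\,\Phi\Big(-\sqrt{2(I(\beta)-\alpha)\log u}\Big).
\end{equation}
Without A4, \eqref{main} still holds when $\beta\to\rho$, and on the whole range the ratio of the two sides lies between two positive constants for large $u$.
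\end{theorem}

Together, Theorems \ref{T:clt} and \ref{T:ld} give an equivalent of $\P(\tau_u\le n)$ for all $n\ge\bar\beta\log u$. When $\beta$ stays away from $\rho$, formula \eqref{main} reads
\begin{equation}\label{fixed}
\P(\tau_u\le n)\sim\frac{D(s)}{s\sigma_s(\kappa(s)-1)\sqrt{2\pi n}}\,u^{-I(\beta)},
\end{equation}
which is the form of \cite[Theorem 1.5]{MX}. That theorem is stated under non-arithmeticity alone, but Example \ref{E:lattice} shows that a condition such as A4 is needed there too. Neither half of (M$_s$) can be removed:

\begin{proposition}\label{P:sharp}
Assume A1--A3. Let $s>\alpha$ satisfy $\E\|M\|^s\log^+\|M\|<\infty$, and put $\beta=1/\Lambda'(s)$ and $u=e^{n/\beta}$. Suppose that exactly one of the two moments in \textup{(M$_s$)} is infinite. If it is the first, then $\sqrt n\,u^{I(\beta)}\P(\tau_u\le n)\to0$. If it is the second, A4 holds, $\Gamma$ is irreducible and $\phi$ is a norm, then this quantity tends to $\infty$.
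\end{proposition}

\subsection{Local limit theorems}

\begin{theorem}\label{T:llt}
Assume A1, A2, A4 and N.

\textup{(a)} Under \textup{(M$_\alpha$)}, with $b_u=\sigma_\alpha\rho^{3/2}\sqrt{\log u}$,
\[
\lim_{u\to\infty}\sum_{n\ge1}\Big|\P(\tau_u=n\mid\tau_u<\infty)-\frac{1}{b_u\sqrt{2\pi}}e^{-(n-\rho\log u)^2/(2b_u^2)}\Big|=0 .
\]

\textup{(b)} Under \textup{(M$_{\bar s}$)} with $\bar s>\alpha$, for every $\ee>0$ and uniformly for $\beta=n/\log u=1/\Lambda'(s)$ in $[\bar\beta,\rho-\ee]$,
\[
\P(\tau_u=n)\sim\frac{D(s)}{s\sigma_s\kappa(s)\sqrt{2\pi n}}\,u^{-I(\beta)}.
\]
\end{theorem}

Part (a) is convergence in total variation; we do not prove a pointwise upper bound in the normal zone. Uniformity in $\phi$, and hence in the direction $y$, is treated in Remark \ref{R:unif}.

\subsection{Examples}

\begin{example}[Checking N]\label{E:N}
Let A1--A3 hold and $\P(Q\neq0)>0$. Then N holds in each of the following cases:
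\begin{enumerate}
\item $\Gamma$ is irreducible and $\phi$ is a norm;
\item $\Gamma$ preserves no closed convex cone other than $\{0\}$ and $\R^d$, and $\phi=\langle y,\cdot\rangle^+$ with $y\ne0$;
\item $\Gamma$ is positively irreducible, $Q$ is nonnegative, and $\phi$ is a norm or $\langle y,\cdot\rangle^+$ with $y\neq 0$ nonnegative.
\end{enumerate}
Indeed, take $v\in\supp Q\setminus\{0\}$. If $\cR$ were bounded, then $\Gamma v$ would be bounded, because $\Pi_nQ_{n+1}=V_{n+1}-V_n$. Either kind of irreducibility would then make $\Gamma$ bounded, and so $\kappa(\alpha)\le\kappa(\alpha/2)$, contrary to \eqref{mono} below. Hence there is $x\in\cR_\infty$. The set $\cJ x$ is $\Gamma$-invariant and, by irreducibility of either kind, differs from $\{0\}$. This settles norms. In case (2), $\cJ x$ cannot lie in a half-space. In case (3), it consists of nonnegative vectors, and each coordinate is positive on one of them.
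\end{example}

\begin{example}[A4 cannot be dropped from \eqref{fixed}]\label{E:lattice}
Let $d=1$, $\phi=|\cdot|$, $Q=M$ and $\P(M=4)=\P(M=1/5)=1/2$. Then A1--A3 and the assumptions of \cite{MX} hold, $\alpha<1$, and $D(1)=\kappa(1)=21/10$. Let $u$ be the least possible value of $\Pi_n$ above $e^{n\Lambda'(1)}$. Since $V_n>\Pi_n$ for $n\ge2$, exponential tilting and the de Moivre--Laplace theorem give
\[
\P(\tau_u\le n)\ge\P(\Pi_n=u)\sim\log 20\cdot\frac{\kappa(1)^n}{u\sigma_1\sqrt{2\pi n}} .
\]
Formula \eqref{fixed} would give the same expression with $21/11$ in place of $\log20$, and $21/11<\log 20$.
\end{example}

\begin{example}[A1 cannot be dropped]
Let $M=\operatorname{diag}(A,A')$, where $\log A\sim\mathcal N(-1,2)$ and $\log A'\sim\mathcal N(-2,4)$ are independent. Let $Q=(1,1)$ and let $\phi$ be the maximum norm. Then A2 and A4 hold with $\alpha=1$, and $\tau_u$ is the minimum of two independent scalar passage times. Theorem \ref{T:clt}, applied to each of them, shows that the conditional law of $\tau_u/\log u$ tends to a law with atoms at $1$ and $1/2$. So even the law of large numbers fails.
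\end{example}

\section{Estimates for products of random matrices}

The vectors $Q_n$ play no role in this section. We assume A1--A3 and $\E\|M\|^{\bar s}<\infty$ for some $\bar s\ge\alpha$. Here and later, $c,C>0$ and $\theta\in(0,1)$ are constants that may change from line to line. We put $\gamma=\min(1,\alpha/2)$ and $\cS_1=\{a\in\cS:\|a\|=1\}$.

The results of \cite{BM,XGL1,XGL2} do not apply under our assumptions, so we prove what we need. We borrow quasi-multiplicativity from Feng \cite{Fen}, the use of minimal ideals from probability on semigroups \cite{HM}, and the passage to an exterior power from \cite{BQ}. The transfer operators are those of \cite{GL,BM}; for singular matrices they have been studied by Hautec{\oe}ur \cite{Hau}.

\subsection{An invariant measure on the semigroup}

\begin{lemma}
The function $\kappa$ is positive and continuous on $(0,\bar s]$. Uniformly for $s$ in compact subsets of this interval,
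\begin{equation}\label{mom}
\kappa(s)^n\le\E\|\Pi_n\|^s\le C\kappa(s)^n .
\end{equation}
\end{lemma}

\begin{proof}
By A1 and compactness, there is $k_0$ with $\sum_{k\le k_0}\E\|a\Pi_kb\|^s\ge c\|a\|^s\|b\|^s$ for all $a,b\in\cS$. Taking independent products for $a$ and $b$, we see that $e_n=\E\|\Pi_n\|^s$ satisfies $ce_ne_m\le e_{n+m}\le e_ne_m$. Fekete's lemma gives \eqref{mom}. In particular, $\Lambda$ is the locally uniform limit of $n^{-1}\log e_n$.
\end{proof}

Put $N(a)=\|\wedge^pa\|^{1/p}$. By compactness, $c\|a\|\le N(a)\le\|a\|$ on $\cS$. Let $\mathcal H_s$ be the space of continuous $f:\cS\to\R$ with $f(ra)=r^sf(a)$ for $r\ge0$. A finite measure $\pi$ on $\cS_1$ is \emph{$s$-invariant} if
\[
\int\E f(aM)\,\pi(da)=\int\E f(Ma)\,\pi(da)=\kappa(s)\pi(f),\qquad f\in\mathcal H_s .
\]

\begin{lemma}\label{L:pi}
For $s\in(0,\bar s]$, the limit $\pi_s(f)=\lim_n\frac1n\sum_{k<n}\kappa(s)^{-k}\E f(\Pi_k)$ exists for all $f\in\mathcal H_s$. It defines an $s$-invariant measure with support $\cJ\cap\cS_1$, which is weakly continuous in $s$. Every $s$-invariant measure is a multiple of $\pi_s$.
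\end{lemma}

\begin{proof}
By \eqref{mom}, the averages define measures on $\cS_1$ with masses in $[1,C]$, and any weak limit point $\pi$ is $s$-invariant. For every $s$-invariant $\pi'$, the construction of $\pi$ gives
\begin{equation}\label{idem}
\iint f(ab)\,\pi(da)\pi'(db)=\iint f(ba)\,\pi(da)\pi'(db)=\pi'(f).
\end{equation}
Applied to two limit points, this shows that they coincide. So $\pi=\pi_s$ exists.

An \emph{ideal} is a subset of $\cS$ stable under left and right multiplication by $\cS$. By invariance, the cone over $\supp\pi$ is a nonzero closed ideal. We claim that every nonzero closed ideal $\mathcal I$ contains $\cJ$. Let $b\in\cJ\setminus\{0\}$ have range $E$. Two applications of A1 give $a\in\mathcal I$ with $bab\ne0$. This matrix has rank $p$, so $ba$ restricts to an automorphism of $E$. Rescale $a$ so that this automorphism has determinant $\pm1$. Then $N((ba)^nb)=N(b)$, so the powers of the automorphism are bounded. They therefore accumulate at the identity of $E$, and $b\in\mathcal I$.

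For $f\in\mathcal H_s$ let $Tf(b)=\iint f(aba')\pi(da)\pi(da')$, and let $T_0$ be this function for $f=\|\cdot\|^s$. By A1, $T_0>0$ on $\cS\setminus\{0\}$. Also $\E Tf(bM)=\E Tf(Mb)=\kappa(s)Tf(b)$. Let $c_+$ and $c_-$ be the maximum and minimum of $Tf/T_0$. The zero sets of the nonnegative functions $c_+T_0-Tf$ and $Tf-c_-T_0$ are then nonzero closed ideals. Both contain $\cJ$, so $c_+=c_-=:c(f)$. Integrating $Tf=c(f)T_0$ against an $s$-invariant $\pi'$ and using \eqref{idem}, we get $\pi'(f)=c(f)\pi'(\cS_1)$. This proves uniqueness. For $f=\operatorname{dist}(\cdot,\cJ)^s$ we have $Tf=0$ on $\cJ$, so $\pi(f)=0$, which identifies the support.

Finally, a weak limit point of $\pi_{s'}$ as $s'\to s$ is a nonzero $s$-invariant measure, hence equals $c\pi_s$ with $c>0$. Passing to the limit in \eqref{idem} with $\pi=\pi'=\pi_{s'}$ gives $c^2=c$.
\end{proof}

\subsection{Transfer operators}
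For $a\in\cJ\setminus\{0\}$, the range of $\wedge^pa$ is a line $x_a$ in $\wedge^p\R^d$. These lines form a compact set $X$. We represent lines by unit vectors and use the distance $\mathbf d(x,x')=|x\wedge x'|$. For $g\in\cS$ and $x\in X$, put $\ell(g,x)=|(\wedge^pg)x|^{1/p}\le\|g\|$. When $\ell(g,x)>0$, let $g\cdot x\in X$ be the image line. Thus $N(ga)=\ell(g,x_a)N(a)$ and $g\cdot x_a=x_{ga}$. Define
\[
P_zf(x)=\E\big[\ell(M,x)^zf(M\cdot x)\big],\quad
r_s(x)=\int\ell(a,x)^s\pi_s(da),\quad
\nu_s(f)=\int N(a)^sf(x_a)\pi_s(da),
\]
where integrands are zero when $\ell=0$. By Lemma \ref{L:pi} and A1, $r_s(x)$ is positive and jointly continuous, $\nu_s$ has support $X$, $P_sr_s=\kappa(s)r_s$ and $\nu_sP_s=\kappa(s)\nu_s$. Moreover $\int\ell(g,x)\nu_s(dx)$ is positive and continuous on $\cS_1$, so
\begin{equation}\label{cover}
\nu_s\{x:\ell(g,x)\ge c\|g\|\}\ge c,\qquad g\in\cS .
\end{equation}
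Let $\mathcal B$ be the space of complex H\"older functions on $X$ with exponent $\eta=\min(1,\alpha/(8p))$, and let $|f|_\eta$ be the H\"older seminorm.

\begin{lemma}\label{L:spec}
Let $s\in[\alpha/2,\bar s]$ and $k\in\{1,2\}$ satisfy $\E\|M\|^s(\log^+\|M\|)^k<\infty$. For complex $z$ near $s$ with $\Re z\le\bar s$, we have on $\mathcal B$
\begin{equation}\label{dec}
P_z^n=\lambda(z)^n\sum_\omega\omega^nE_{\omega,z}+U_z^n,\qquad n\ge1 .
\end{equation}
Here $\omega$ runs over a finite subset of the unit circle containing $1$, and $E_{\omega,z}$ is the spectral projection of the simple eigenvalue $\omega\lambda(z)$. All terms have $k$ continuous derivatives in $z$. The operator $U_z^n$ and its derivatives have norm at most $C\theta^n\kappa(s)^n$, and $\lambda=\kappa$ on the real axis.

If $k=2$, then $\Lambda''(s)>0$. If $\E\|M\|^s(\log^+\|M\|)^2=\infty$, then $\xi^{-2}(1-|\lambda(s+i\xi)/\kappa(s)|^2)\to\infty$ as $\xi\to0$.
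\end{lemma}

\begin{proof}
\emph{Regularity.} Let $g\in\cS_1$ and $\Re z>2p\eta$. Put $v=(\wedge^pg)x$ and $v'=(\wedge^pg)x'$, with $|v'|\le|v|\le1$. The map $r\mapsto r^{z/p}$ is $\eta$-H\"older on $[0,1]$, and $\mathbf d(g\cdot x,g\cdot x')\le\|\wedge^2\wedge^pg\|\,\mathbf d(x,x')/|v'|^2$ if $v'\neq0$. Hence, by homogeneity, for all nonzero $g\in\cS$ and locally uniformly in $z$,
\begin{equation}\label{holder}
\big|\ell(g,\cdot)^zf(g\cdot{})\big|_\eta\le\|g\|^{\Re z}\big(C\|f\|_\infty+\varpi(g)|f|_\eta\big),\qquad
\varpi(g)=\Big(\frac{\|\wedge^2\wedge^pg\|}{\|g\|^{2p}}\Big)^\eta\le1 .
\end{equation}
In particular $r_s\in\mathcal B$. For $g\in\cS_1$, the operators $f\mapsto\ell(g,\cdot)^zf(g\cdot{})$ are locally bounded and pointwise analytic in $z$. They are thus analytic in norm, with Cauchy estimates uniform in $g$. For general $g$, the $j$th derivative therefore has norm at most $C\|g\|^{\Re z}(1+|\log\|g\||)^j$. By dominated convergence, $P_z$ has $k$ continuous derivatives.

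\emph{Spectrum.} The function $\|\cdot\|^s\varpi$ lies in $\mathcal H_s$ and vanishes on $\cJ$. By Lemma \ref{L:pi} and \eqref{holder}, there is $n$ with $|\kappa(s)^{-n}P_s^nf|_\eta\le\frac12|f|_\eta+C\|f\|_\infty$. By \eqref{mom}, the powers of $P_s/\kappa(s)$ are bounded for the supremum norm. The theorem of Ionescu Tulcea and Marinescu \cite{ITM} now shows that the spectrum of $P_s/\kappa(s)$ consists of finitely many semisimple eigenvalues $\omega$ of modulus one, and of a compact subset of the open unit disc.

Let $P_sf=\omega\kappa(s)f$ and $h=f/r_s$. Then
\[
\omega h(x)=\int h(g\cdot x)\,q_x(dg),\qquad q_x(dg)=\frac{\ell(g,x)^sr_s(g\cdot x)}{\kappa(s)r_s(x)}\mu(dg),
\]
and $q_x$ is a probability measure. If $|h|$ is maximal at $x$, it follows that $h(g\cdot x)=\omega h(x)$ for all $g\in\supp\mu$ with $\ell(g,x)>0$. So the set where $|h|$ is maximal is stable under the action of $\cS$. This action is transitive: $(ag)\cdot x_b=x_a$ whenever $a,b\in\cJ$ and $agb\neq0$. Hence $|h|$ is constant. An eigenfunction with a zero thus vanishes identically, so $\omega$ is simple. Moreover $P_z(hf')=\omega hP_zf'$ for all $z$ and all $f'\in\mathcal B$. Perturbation theory for isolated simple eigenvalues \cite{HH} now gives \eqref{dec}; the last identity shows that the eigenvalue near $\omega\kappa(s)$ is $\omega\lambda(z)$. For real $z$, $\kappa(z)$ is an eigenvalue near $\kappa(s)$, so it equals $\lambda(z)$.

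\emph{Variance.} Put $\vartheta(\xi)=\lambda(s+i\xi)/\kappa(s)$ and $h_\xi=E_{1,s+i\xi}r_s/r_s=1+i\xi b+o(\xi)$, where $b\in\mathcal B$. Under $\mathbb Q(dx,dg)=q_x(dg)r_s(x)\nu_s(dx)/\nu_s(r_s)$, the points $x$ and $g\cdot x$ have the same law. The conditional mean of $\ell(g,x)^{i\xi}h_\xi(g\cdot x)$ given $x$ is $\vartheta(\xi)h_\xi(x)$. Hence
\[
\E_{\mathbb Q}\big|\ell(g,x)^{i\xi}h_\xi(g\cdot x)-\vartheta(\xi)h_\xi(x)\big|^2=(1-|\vartheta(\xi)|^2)\,\E_{\mathbb Q}|h_\xi(x)|^2 ,
\]
and Fatou's lemma yields
\[
\E_{\mathbb Q}\big|\log\ell(g,x)+b(g\cdot x)-b(x)-\Lambda'(s)\big|^2\le\liminf_{\xi\to0}\xi^{-2}(1-|\vartheta(\xi)|^2).
\]
By \eqref{cover}, the left side is infinite when $\E\|M\|^s(\log^+\|M\|)^2=\infty$. If $k=2$, the right side equals $\Lambda''(s)$. Suppose that it is zero. By continuity, $\tilde N(a)=N(a)e^{\Re b(x_a)}$ then satisfies $\tilde N(ga)=e^{n\Lambda'(s)}\tilde N(a)$ for $a\in\cJ$ and $g\in\Gamma_n$ with $ga\ne0$. Given a period $(l,t)$, pass to a subsequence with $g_j/\|g_j\|\to a_*$, and choose $a\in\cJ$ with $a_*a\ne0$. Then $e^{l\Lambda'(s)}=\tilde N(h_ja)/\tilde N(g_ja)\to e^t$. So $t\in\Lambda'(s)\Z$ for every period, contradicting A3.
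\end{proof}

By H\"older's inequality, $\Lambda$ is convex and $\Lambda\le0$ on $(0,\alpha]$. By Lemma \ref{L:spec}, it is strictly convex on $[\alpha/2,\bar s]$. Therefore $0<\Lambda'(\alpha)<\infty$ and
\begin{equation}\label{mono}
\kappa(v)<\kappa(s)\qquad\text{whenever }0<v<s\text{ and }s\in[\alpha,\bar s].
\end{equation}

\subsection{Local estimates}
Let $G_s$ be the $\mathcal N(0,\sigma_s^2)$ density, and let $\Theta_n(y)=\sqrt{n+1}/(n+1+y^2)$. A sequence of triples $(n,s,t)$ with $s\in[\alpha,\bar s]$ is called \emph{admissible with limit $(s_*,w)$} if
\[
n\to\infty,\qquad s\to s_*,\qquad (t-n\Lambda'(s))/\sqrt n\to w\in\R .
\]
We usually omit the index of the sequence.

\begin{lemma}\label{L:tail}
If $\E\|M\|^{\bar s}(\log^+\|M\|)^2<\infty$, then for all $s\in[\alpha,\bar s]$, $n\ge0$ and $t\in\R$,
\begin{equation}\label{tail}
\P(\|\Pi_n\|\ge e^t)\le C\kappa(s)^ne^{-st}\,\Theta_n(t-n\Lambda'(s)).
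\end{equation}
If that moment is infinite but $\E\|M\|^{\bar s}\log^+\|M\|<\infty$, then there are $\ee_n\to0$ such that for $s=\bar s$ and all $t$,
\begin{equation}\label{tail0}
\P(\|\Pi_n\|\ge e^t)\le\ee_n(n+1)^{-1/2}\kappa(s)^ne^{-st}.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Consider the first assertion, and put $\chi_n(\xi)=e^{-in\xi\Lambda'(s)}\kappa(s)^{-n}P_{s+i\xi}^nr_s(x)$. By Lemma \ref{L:spec} and compactness of $[\alpha,\bar s]$, there is $\xi_0>0$ such that the following holds for $|\xi|\le\xi_0$. The function $\zeta(\xi)=\log(\lambda(s+i\xi)/\kappa(s))-i\xi\Lambda'(s)$ satisfies $\Re\zeta\le-c\xi^2$, $|\zeta'|\le C|\xi|$ and $|\zeta''|\le C$. Also $\zeta(\xi)=-\sigma_s^2\xi^2/2+o(\xi^2)$ uniformly in $s$. So \eqref{dec} gives
\[
|\chi_n^{(j)}(\xi)|\le Cn^{j/2}e^{-cn\xi^2}\qquad(j=0,1,2,\ |\xi|\le\xi_0).
\]
Since $E_{\omega,s}r_s=0$ for $\omega\ne1$, it also gives $\chi_n(\xi/\sqrt n)-r_s(x)e^{-\sigma_s^2\xi^2/2}\to0$, uniformly in $s$.

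Choose a Schwartz function $\psi\ge0$, positive on $[0,1]$, with $\int\psi=1$ and with $\hat\psi$ supported in $[-\xi_0,\xi_0]$. Put $F^{s}(a)=\ell(a,x)^sr_s(a\cdot x)\psi(\log\ell(a,x))$. By Fourier inversion,
\[
A_n:=\kappa(s)^{-n}e^{st}\,\E F^{s}(e^{-t}\Pi_n)=\frac1{2\pi}\int\hat\psi(\xi)e^{-i\xi(t-n\Lambda'(s))}\chi_n(\xi)\,d\xi .
\]
Estimating this integral directly, and after two integrations by parts, gives $A_n\le C\Theta_n(t-n\Lambda'(s))$. This bounds $\P(\log\ell(\Pi_n,x)\in[t,t+1])$ by the right side of \eqref{tail}, uniformly in $x$. Now sum over unit intervals, using $\Theta_n(y+h)\le2(1+h^2)\Theta_n(y)$, and apply \eqref{cover}. This proves \eqref{tail}. We also record that, by dominated convergence, along an admissible sequence
\begin{equation}\label{coarse}
\sqrt n\,A_n\to G_{s_*}(w)\,r_{s_*}(x).
\end{equation}

In the second case, Lemma \ref{L:spec} gives $\sqrt n\int_{-\xi_0}^{\xi_0}|\chi_n|\to0$ for small $\xi_0$, uniformly in $x$. The same argument then proves \eqref{tail0}.
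\end{proof}

From now on, functions $F$ on $\cS$ satisfy $F(0)=0$. Define measures on $\cS\setminus\{0\}$ by
\[
m^s_{n,t}(F)=\kappa(s)^{-n}e^{st}\,\E F(e^{-t}\Pi_n),\qquad
\mathfrak m_s(F)=\int\!\!\int_0^\infty F(ra)\,\frac{dr}{r^{s+1}}\,\pi_s(da).
\]
For $l\in\Z$ let $F^*_s(l)=\sup\{\|a\|^{-s}|F(a)|:e^l\le\|a\|<e^{l+1}\}$, and put $[F]_s=\sum_lF_s^*(l)$. Then \eqref{tail} gives
\begin{equation}\label{test}
|m^s_{n,t}(F)|\le C\sum_lF_s^*(l)\,\Theta_n(t+l-n\Lambda'(s))\le\frac{C[F]_s}{\sqrt{n+1}} .
\end{equation}
Under \eqref{tail0}, the outer inequality holds with $C\ee_n$ in place of $C$.

We shall use the following \emph{domination principle}, which is proved by truncation. Suppose that $s_i\to s$, that $m^{(i)}\to m$ vaguely on $\cS\setminus\{0\}$, and that $m^{(i)}(\|a\|>r)\le Cr^{-s_i}$ for all $r>0$. If continuous functions $F_i$ tend to $F$ locally uniformly and $\sum_l\sup_i(F_i)^*_{s_i}(l)<\infty$, then $m^{(i)}(F_i)\to m(F)$. For $F\in C_c(\cS\setminus\{0\})$, the principle applies to $b\mapsto F(ab)$. It also applies to $a\mapsto\E F(aM)$ and $a\mapsto\E F(Ma)$, which are bounded by $C\P(\|a\|\|M\|\ge c)$.

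The next lemma is a theorem of Choquet--Deny type \cite{CD}.

\begin{lemma}\label{L:CD}
Fix $s\in[\alpha,\bar s]$ and $C_0>0$. Let $\mathfrak M$ be the set of families $(m_k)_{k\in\Z}$ of measures on $\cS\setminus\{0\}$ such that, for all $k\in\Z$, $r>0$ and $F\in C_c(\cS\setminus\{0\})$,
\[
m_k(\|a\|>r)\le C_0r^{-s},\qquad \kappa(s)m_{k+1}(F)=\int\E F(Ma)\,m_k(da)=\int\E F(aM)\,m_k(da).
\]
Then $m_k(F)=e^{-st}m_{k-l}(F(e^t\,\cdot))$ for every family in $\mathfrak M$ and every period $(l,t)$.
\end{lemma}

\begin{proof}
By the domination principle, $\mathfrak M$ is sequentially compact for vague convergence. The right side of the asserted identity defines an action of $\Z\times\R$ on $\mathfrak M$. Fix a Lipschitz $F\in C_c(\cS\setminus\{0\})$ and put
\[
\Psi_k(a)=\int F(ab)\,m_k(db),\qquad\varrho(a)=\int\|ab\|^s\pi_s(db),\qquad v_k=\Psi_k/\varrho .
\]
Then $\E\Psi_k(aM)=\kappa(s)\Psi_{k+1}(a)$ and $\E\varrho(aM)=\kappa(s)\varrho(a)$. By A1, $\varrho(a)\ge c\|a\|^s$. The tail bound on $m_k$ gives $|\Psi_k(a)-\Psi_k(a')|\le C\|a-a'\|^\gamma\max(\|a\|,\|a'\|)^{s-\gamma}$. Hence $|v_k|\le C$, and $v_k(a)-v_k(a')\to0$ as $\|a-a'\|/\|a\|\to0$, uniformly in $a$, in $k$ and over $\mathfrak M$.

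Let $\Delta$ be the supremum of $v_{k-l}(e^ta)-v_k(a)$ over $\mathfrak M$, $k\in\Z$ and $a\ne0$. Using the action, we may restrict to $k=0$ and $a\in\cS_1$. So the supremum is attained, for some family and some $a\in\cS_1$. For this family, the continuous functions $B_k(b)=\varrho(b)\big(\Delta-v_{k-l}(e^tb)+v_k(b)\big)$, with $B_k(0)=0$, are nonnegative and satisfy $\E B_{-n}(a\Pi_n)=\kappa(s)^nB_0(a)=0$. Therefore
\begin{equation}\label{step}
v_{-n-l}(e^tag)-v_{-n}(ag)=\Delta\qquad(g\in\Gamma_n,\ ag\ne0).
\end{equation}
Take $g_j,h_j$ as in the definition of a period, with $g_j/\|g_j\|\to a_*$. Given $L\ge1$, A1 provides $b_1,\dots,b_L\in\Gamma$ with $a_\infty=ab_1a_*\cdots b_La_*\neq0$. For $0\le i\le L$ put
\[
g_{i,j}=(b_1h_j)\cdots(b_ih_j)(b_{i+1}g_j)\cdots(b_Lg_j).
\]
Then $g_{i,j}\in\Gamma_{n'_j+il}$ for some $n_j'$, and $\|g_j\|^{-L}ag_{i,j}\to e^{it}a_\infty$. By \eqref{step} and equicontinuity, the numbers $v_{-n_j'-il}(ag_{i,j})$ have increments $\Delta+o(1)$ in $i$ as $j\to\infty$. Thus $L\Delta\le2C$ for all $L$, and $\Delta\le0$. The same holds for $-F$, so $v_{k-l}(e^ta)=v_k(a)$ identically. Now take $a=\mathrm{Id}$.
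\end{proof}

\begin{proposition}\label{P:llt}
Let $\E\|M\|^{\bar s}(\log^+\|M\|)^2<\infty$. Take an admissible sequence with limit $(s_*,w)$, and integers $1\le L=o(\sqrt n)$. Suppose that A4 holds or that $L\to\infty$. Then
\[
\frac{\sqrt n}{L}\sum_{0\le j<L}m^s_{n-j,t}(F)\to G_{s_*}(w)\,\mathfrak m_{s_*}(F)
\]
for every continuous $F$ with $\sum_l\sup_sF_s^*(l)<\infty$, the supremum being taken along the sequence.
\end{proposition}

\begin{proof}
By \eqref{tail}, every subsequence has a further one along which $\sqrt nL^{-1}\sum_{j<L}m^s_{n+k-j,t}$ converges vaguely to some $m_k$, for each $k\in\Z$. By the domination principle, $(m_k)$ lies in the set $\mathfrak M$ for $s_*$. Its stabilizer is a closed subgroup of $\Z\times\R$, which contains the periods by Lemma \ref{L:CD}. If $L\to\infty$, it also contains $\Z\times\{0\}$. By A4 or A3 respectively, it is the whole group.

So $m_k$ does not depend on $k$, and in polar coordinates it has the form $r^{-s_*-1}dr\,\pi'(da)$. The recursion defining $\mathfrak M$ says that $\pi'$ is $s_*$-invariant. Hence $m_0=c_*\mathfrak m_{s_*}$ for some $c_*\geq0$, by Lemma \ref{L:pi}.

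The functions $F^s$ from the proof of Lemma \ref{L:tail} satisfy $(F^s)^*_s(l)\le C\sup_{v\le l+1}e^{\alpha(v-l)}\psi(v)$, which is summable in $l$. By \eqref{idem}, $\mathfrak m_s(F^s)=r_s(x)$. So \eqref{coarse} and the domination principle give $c_*=G_{s_*}(w)$. One more application of the principle finishes the proof.
\end{proof}

\section{Proof of Lemma \ref{L:D}}

We use Goldie's telescoping idea \cite{Gol}, but in finite time and for the whole set of visited points. This is what allows us to dispense with monotonicity. For $0\le j\le\infty$, let $K_j=\{V_k:0\le k\le j,\ k<\infty\}$, and write $\phi(K)=\sup_K\phi$. Thus $\{\tau_u\le n\}=\{\phi(K_n)>u\}$. Put $\delta_k=\|\Pi_{k-1}\||Q_k|$ and $Z_j=\sum_{k\le j}\delta_k$. A prime marks the same objects built from $(M_{n+1},Q_{n+1})_{n\ge1}$. For $j\geq1$ we have $K_j=\{0\}\cup(Q_1+\tilde K_j)$, where $\tilde K_j=M_1K'_{j-1}$ contains $0$. So $K_j$ and $\tilde K_j$ are at Hausdorff distance at most $|Q_1|$, and both lie in the ball of radius
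\[
W_j=(|Q_1|+\|M_1\|)(1+Z'_{j-1}).
\]
For $f:[0,\infty)\to\R$ with $f(0)=0$, the following sum telescopes whenever the expectations are finite:
\begin{equation}\label{tele}
\E f(\phi(K_n)/u)=\sum_{j=1}^n\E F_j(\Pi_{n-j}/u),\qquad F_j(a)=\E\big[f(\phi(aK_j))-f(\phi(a\tilde K_j))\big].
\end{equation}

Let $b_j(s)=\E|Q_1|^\gamma W_j^{s-\gamma}\le C\,\E(1+Z_{j-1})^{s-\gamma}$, and let $\alpha'=\min(\bar s,\alpha+\gamma/2)$. Since $Z_j\le2\max_{k\le j}k^2\delta_k$, \eqref{mom} gives $\E Z_j^v\le C\sum_{k\le j}k^{2v}\kappa(v)^k$. By \eqref{mono}, $\E Z_\infty^v<\infty$ for $0<v<\alpha$, and
\begin{equation}\label{bj}
b_\infty(s)\le C\ \text{ on }[\alpha,\alpha'],\qquad
\kappa(s)^{-j}b_j(s)\le C\theta^j\ \text{ on compact subsets of }(\alpha,\bar s].
\end{equation}

\emph{Existence and continuity.} Write $H_j\in\mathcal H_s$ for the function $F_j$ with $f(r)=r^s$, and put $c_j(s)=\pi_s(H_j)$. Since $|r^s-r'^s|\le C|r-r'|^\gamma\max(r,r')^{s-\gamma}$, we have $|H_j|\le Cb_j(s)$ on $\cS_1$. By dominated convergence, $H_j\to H_\infty$ uniformly in $a\in\cS_1$ and $s\in[\alpha,\alpha']$. Now \eqref{tele} with $u=1$, Lemma \ref{L:pi} and \eqref{bj} show that $D(s)$ exists, with
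\begin{equation}\label{Dc}
D(\alpha)=c_\infty(\alpha),\qquad D(s)=(\kappa(s)-1)\sum_{j\ge1}\kappa(s)^{-j}c_j(s)\quad(s>\alpha).
\end{equation}
Each $c_j$ is continuous, so $D$ is continuous on $(\alpha,\bar s]$. Continuity at $\alpha$ follows because the weights in \eqref{Dc} sum to one and each of them tends to zero as $s\downarrow\alpha$. By invariance of $\pi_s$, we also have
\begin{equation}\label{en}
e_n(s):=\E\int\phi(aK_n)^s\pi_s(da)=\sum_{j=1}^n\kappa(s)^{n-j}c_j(s),\qquad D(s)=\lim_{n\to\infty}\frac{e_n(s)}{\sum_{k<n}\kappa(s)^k}.
\end{equation}

\emph{The case where N fails.} For every $\ee>0$, compactness gives $\phi(av)\le\ee|v|+C_\ee$ for all $a\in\cJ\cap\cS_1$ and $v\in\cR$. The bounds above, for the gauge $|\cdot|$, give $\E\max_{k\le n}|V_k|^s\le C\sum_{k<n}\kappa(s)^k$. So $D(s)\le C\ee^s$ by \eqref{en}, and $D(s)=0$.

\emph{The case where N holds.} We may assume that $\phi$ is $1$-Lipschitz. Take $x\in\cR_\infty$ as in N. By Lemma \ref{L:pi}, there are $\ee,c_0>0$ such that the averages over $k<n$ of $\kappa(s)^{-k}\E[\|\Pi_k\|^s;\ \phi(\Pi_kx)\ge2\ee\|\Pi_k\|]$ exceed $2c_0$ for large $n$. By \eqref{mom} and \eqref{mono},
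\[
\E\|\Pi_k\|^{s-\gamma}|V_k|^\gamma\le\sum_{j\le k}\E\|\Pi_{j-1}\|^s\;\E\big[\|M\|^{s-\gamma}|Q|^\gamma\big]\;\E\|\Pi_{k-j}\|^{s-\gamma}\le C\kappa(s)^k .
\]
So there is $T$ with $\E[\|\Pi_k\|^s;\ |V_k|>T\|\Pi_k\|]\le c_0\kappa(s)^k$ for all $k$. Choose $m$ with $\P(V_m\in O)>0$, where $O=\{v:|v|>(T+1)/\ee,\ |v/|v|-x|<\ee\}$.

Write $V_{k+m}=V_k+\Pi_k\hat V$, where $\hat V$ is a copy of $V_m$ independent of $(\Pi_k,V_k)$. If $\phi(\Pi_kx)\ge2\ee\|\Pi_k\|$, $|V_k|\le T\|\Pi_k\|$ and $\hat V\in O$, then $\phi(V_{k+m})\ge\|\Pi_k\|$. Hence there is $c_1>0$ such that, for large $n$,
\[
\sum_{k<n}\kappa(s)^{-k}\E Y_k\ge3c_1n,\qquad Y_k=\|\Pi_k\|^s\,\mathbf 1\{\phi(V_{k+m})\ge\|\Pi_k\|\}.
\]
Since $Y_k\le\phi(K_{k+m})^s$, this proves $D(s)>0$ for $s>\alpha$.

For $s=\alpha$ we use inclusion--exclusion along sparse times, as in \cite{BD}. Subadditivity of $\log^+\|\cdot\|$, together with \eqref{mom} and A2, gives $\E\|\Pi_k\|^\alpha\log^+\|\Pi_k\|\le Ck$. So for $T'$ large, the variables $\bar Y_k=Y_k\mathbf 1\{\|\Pi_k\|\le e^{T'n}\}$ satisfy $\sum_{k<n}\E\bar Y_k\ge2c_1n$. For $k<k'$,
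\[
\E\min(\bar Y_k,\bar Y_{k'})\le\E\|\Pi_k\|^\alpha\;\E\|\Pi_{k'-k}\|^{\alpha/2}\le C\theta^{k'-k}.
\]
Apply the inequality $\max y_k\ge\sum y_k-\sum_{k<k'}\min(y_k,y_{k'})$ on the residue class modulo $L$ with the largest sum of the $\E\bar Y_k$. For $L$ fixed and large, and all large $n$, we get
\[
\E\min\big(\phi(K_{n+m}),e^{T'n}\big)^\alpha\ge\E\max_{k<n}\bar Y_k\ge\frac{2c_1n}{L}-C\Big(\frac nL+1\Big)\theta^L\ge\frac{c_1n}L .
\]
Thus $D(\alpha)>0$. The left side is at most $\int_0^{e^{T'n}}\alpha u^{\alpha-1}\P(\tau_u<\infty)\,du$, so $u^\alpha\P(\tau_u<\infty)$ cannot tend to zero. \qed

\section{Proof of Theorem \ref{T:clt}}

From now on $u=e^t$. In \eqref{tele} we take $f$ bounded, Lipschitz and zero on $[0,1/2]$, and we put $\check f(s)=\int_0^\infty f(r)r^{-s-1}dr$. The indicator of $(1,\infty)$ lies between two such functions with $\check f(s)$ arbitrarily close to $1/s$. We call this approximation \emph{unsmoothing}. Formula \eqref{tele} and Fubini's theorem give
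\begin{equation}\label{tele2}
\kappa(s)^{-n}u^s\,\E f(\phi(K_n)/u)=\sum_{j=1}^n\kappa(s)^{-j}m^s_{n-j,t}(F_j),\qquad\mathfrak m_s(F_j)=\check f(s)c_j(s).
\end{equation}
The functions $F_j$ are continuous, and $|F_j(a)|\le C\|a\|^\gamma\,\E[|Q_1|^\gamma;\ \|a\|W_j\ge c]$. Hence
\begin{equation}\label{env}
(F_j)^*_s(l)\le Ce^{-(s-\gamma)l}\,\E\big[|Q_1|^\gamma;\ e^lW_j\ge c\big],\qquad[F_j]_s\le Cb_j(s).
\end{equation}
The first bound is increasing in $j$ and monotone in $s$. By \eqref{bj}, there is thus a summable sequence $g(l)$ with $(F_j)_s^*(l)\le g(l)$ for all $j\le\infty$ and $s\in[\alpha,\alpha']$. Since $F_j\to F_\infty$ locally uniformly, it follows that
\begin{equation}\label{Finf}
\lim_{j\to\infty}\ \sup_{s\in[\alpha,\alpha']}[F_j-F_\infty]_s=0 .
\end{equation}

We also need two elementary bounds. Uniformly for $q$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{sums}
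\sup_{t\in\R}\sum_{k\ge0}\Theta_k(t-kq)\le C,\qquad
\sum_{k:\,|t-kq|\ge T\sqrt t}\Theta_k(t-kq)\le\frac C{1+T}+\frac C{\sqrt t}\quad(t\ge1,\ T\ge0).
\end{equation}
Indeed, for $t\le1$ the terms are $O((k+1)^{-3/2})$. For $t\ge1$, those with $|t-kq|\ge t/2$ are $O((t+k)^{-3/2})$, and the others are $O(\sqrt t/(t+(t-kq)^2))$.

The next lemma covers both the normal and the moderate deviation zone.

\begin{lemma}\label{L:near}
Assume A1--A3 and \textup{(M$_{\bar s}$)} with $\bar s\geq\alpha$. Along an admissible sequence with limit $(\alpha,w)$,
\[
\P(\tau_u\le n)=\Big(\frac{D(\alpha)}\alpha+o(1)\Big)\kappa(s)^nu^{-s}\,\Sigma,\qquad
\Sigma=\int_0^\infty e^{-x\Lambda(s)\sqrt n}\,G_\alpha(w+x/\rho)\,dx .
\]
Moreover $u^\alpha\P(\tau_u<\infty)\to\rho D(\alpha)/\alpha$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Put $n_*=\min(\sqrt n,1/\Lambda(s))$, with $1/0=\infty$. Then $n_*\to\infty$, and $\Sigma$ has exact order $n_*/\sqrt n$. Fix a large $T$ and split the sum in \eqref{tele2} at $j=Tn_*$.

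\emph{Terms with $j\le Tn_*$.} By \eqref{test} and \eqref{Finf}, replacing $F_j$ by $F_\infty$ changes their sum by $o(n_*/\sqrt n)$. Cut the range into blocks of length $L=\lfloor\sqrt{n_*}\rfloor$; the last, incomplete block is negligible by \eqref{test}. On each block, $\kappa(s)^{-j}$ is constant up to a factor $1+o(1)$. If a block starts at $j_0$, then
\[
\frac{t-(n-j_0)\Lambda'(s)}{\sqrt{n-j_0}}=w+\frac{j_0}{\rho\sqrt n}+o(1).
\]
Since $L\to\infty$, Proposition \ref{P:llt} applies without A4. It holds along every admissible sequence, and hence uniformly over the blocks. We obtain a Riemann sum, so these terms add up to
\[
\mathfrak m_\alpha(F_\infty)\int_0^{Tn_*/\sqrt n}e^{-x\Lambda(s)\sqrt n}\,G_\alpha(w+x/\rho)\,dx+o(n_*/\sqrt n).
\]
The omitted part of $\Sigma$ is at most $CT^{-1}n_*/\sqrt n$. Also $\mathfrak m_\alpha(F_\infty)=\check f(\alpha)D(\alpha)$ by \eqref{Dc}.

\emph{Terms with $j>Tn_*$.} If $n_*=1/\Lambda(s)$, then by \eqref{test} their absolute values sum to at most
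\[
C\sum_{Tn_*<j\le n}\frac{e^{-j/n_*}}{\sqrt{n-j+1}}\le Ce^{-T}\frac{n_*}{\sqrt n}+Cne^{-\sqrt n/2}.
\]
If $n_*=\sqrt n$, we use instead the bound
\[
C\sum_lg(l)\sum_{T\sqrt n<j\le n}\Theta_{n-j}\big(t+l-(n-j)\Lambda'(s)\big).
\]
By \eqref{sums}, the inner sum is bounded uniformly in $l$, and for each fixed $l$ its upper limit is at most $C/T$. So in both cases these terms contribute at most $(C/T+o(1))\,n_*/\sqrt n$. Letting $T\to\infty$ and unsmoothing proves the first assertion.

For the second assertion, take $s=\alpha$ in \eqref{tele2} and let $n\to\infty$ with $u$ fixed. By \eqref{test}, \eqref{Finf} and \eqref{sums},
\[
u^\alpha\,\E f(\phi(K_\infty)/u)=\sum_{k\ge0}m^\alpha_{k,t}(F_\infty).
\]
Apply the block argument to the terms with $|k-\rho t|\le T\sqrt t$, and \eqref{sums} to the others. As $u\to\infty$, the sum tends to $\mathfrak m_\alpha(F_\infty)\int_\R G_\alpha(x/\rho)\,dx=\rho\check f(\alpha)D(\alpha)$. Unsmoothing concludes the proof.
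\end{proof}

For the converse, and later for the local theorem, we need \eqref{tele} for two consecutive times.

\begin{lemma}\label{L:two}
Assume A1--A3. Let $h:[0,\infty)^2\to\R$ be bounded and Lipschitz, and vanish on the diagonal and on $[0,1/2]^2$. With $\tilde K_0=\{0\}$, put
\[
\tilde F_j(a)=\E\big[h(\phi(aK_{j-1}),\phi(aK_j))-h(\phi(a\tilde K_{j-1}),\phi(a\tilde K_j))\big].
\]
Then $[\tilde F_j]_\alpha\le C\theta^j$, and
\[
u^\alpha\,\E h\big(\phi(K_{n-1})/u,\phi(K_n)/u\big)=\sum_{j=1}^nm^\alpha_{n-j,t}(\tilde F_j).
\]
\end{lemma}

\begin{proof}
The sum telescopes as before. The difference inside the expectation vanishes unless $\|a\|W_j\ge c$, and its modulus is at most $C\min(1,\|a\||Q_1|)$. This settles $j=1$. For $j\ge2$, each of its two terms also has modulus at most $C\|a\|\|M_1\|\delta'_{j-1}$, because $h$ vanishes on the diagonal. As in \eqref{env}, we obtain
\[
[\tilde F_j]_\alpha\le C\,\E\big[(|Q_1|\|M_1\|\delta'_{j-1})^{\gamma/2}W_j^{\alpha-\gamma}\big]\le C\,\E\big[\delta_{j-1}^{\gamma/2}(1+Z_\infty)^{\alpha-\gamma}\big].
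\]
Let $v=\alpha-\gamma/2$. By H\"older's inequality, the last expression is at most $C(\E\delta_{j-1}^v)^{\gamma/(2v)}$. This is at most $C\theta^j$, since $\kappa(v)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
Take $\bar s=\alpha$. Suppose first that the second logarithmic moment is finite. With $s=\alpha$ and $n=\lfloor\rho t+x\sigma_\alpha\rho^{3/2}\sqrt t\rfloor$, we have $w=-x\sigma_\alpha$ and $\Sigma=\rho\Phi(x)$. The assertion follows from Lemmas \ref{L:near} and \ref{L:D}.

Suppose now that the moment is infinite. Let $U$ be uniform on $[1,2]$ and independent of everything else, and put $h(r,r')=\P(U<r')-\P(U<r)$. Lemma \ref{L:two} and \eqref{tail0} give, uniformly in $u$,
\[
u^\alpha\,\P(\tau_{uU}=n)\le C\sum_{j=1}^n\frac{\theta^j\ee_{n-j}}{\sqrt{n-j+1}}=o(n^{-1/2}).
\]
If the conditional laws were tight, there would be $T$ such that, for large $u$,
\[
\P(\tau_{2u}<\infty)\le\P(\tau_{uU}<\infty)\le2\,\P\big(|\tau_{uU}-\rho t|\le T\sqrt t\big)=o(u^{-\alpha}).
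\]
This contradicts the last assertion of Lemma \ref{L:D}.
\end{proof}

\section{Proof of Theorems \ref{T:ld} and \ref{T:llt}}

We first treat saddle points that stay away from $\alpha$.

\begin{lemma}\label{L:far}
Assume A1--A3 and \textup{(M$_{\bar s}$)}. Along an admissible sequence with limit $(s_*,w)$, where $s_*>\alpha$, put $p_k=\sqrt n\,\kappa(s)^{k-n}u^s\,\P(\tau_u\le n-k)$. Then $p_0$ is bounded. If $1\le L=o(\sqrt n)$, and A4 holds or $L\to\infty$, then
\[
\frac1L\sum_{0\le k<L}p_k\to\frac{D(s_*)\,G_{s_*}(w)}{s_*(\kappa(s_*)-1)} .
\]
\end{lemma}

\begin{proof}
Use \eqref{tele2} with $n-k$ in place of $n$. We have $n-k\le j(n-k-j+1)$ for $1\le j\le n-k$. So \eqref{test}, \eqref{env} and \eqref{bj} give, for $k\le n/2$,
\[
\sqrt n\,\kappa(s)^{-j}\,|m^s_{n-k-j,t}(F_j)|\le C\theta^j\sqrt j .
\]
This bounds $p_0$. For fixed $j$, Proposition \ref{P:llt} shows that the average over $k<L$ of $\sqrt n\,m^s_{n-k-j,t}(F_j)$ tends to $G_{s_*}(w)\check f(s_*)c_j(s_*)$. The claim follows by dominated convergence, \eqref{Dc} and unsmoothing.
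\end{proof}

\subsection{Proof of Theorem \ref{T:ld}}
Define $s$ by $\Lambda'(s)=1/\beta=t/n$. By compactness, it suffices to consider sequences along which $s\to s_*$. They are admissible with $w=0$, and $\kappa(s)^nu^{-s}=u^{-I(\beta)}$. Put
\[
v=\sqrt{2(I(\beta)-\alpha)t},\qquad\mathcal M(v)=e^{v^2/2}\Phi(-v).
\]
The right side of \eqref{main} equals $\mathscr C(\beta)u^{-I(\beta)}\mathcal M(v)$. The function $\mathcal M$ is positive and continuous on $[0,\infty)$, and $\mathcal M(v)\sim1/(v\sqrt{2\pi})$ as $v\to\infty$.

\emph{The case $s_*=\alpha$.} As $s\downarrow\alpha$, we have $\kappa(s)-1\sim\Lambda(s)\sim(s-\alpha)/\rho$ and
\[
\frac{v^2}{n}=\frac{2(I(\beta)-\alpha)}\beta=2\int_\alpha^s(r-\alpha)\Lambda''(r)\,dr\sim\sigma_\alpha^2(s-\alpha)^2 .
\]
Hence $\mathscr C(\beta)\to\mathscr C(\rho)$. In Lemma \ref{L:near}, a change of variable gives $\Sigma=\rho\mathcal M(v')$, where $v'=\rho\sigma_\alpha\Lambda(s)\sqrt n=v(1+o(1))$. The stated properties of $\mathcal M$ imply $\mathcal M(v')\sim\mathcal M(v)$, whether or not $v$ is bounded. This proves \eqref{main}, without using A4.

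\emph{The case $s_*>\alpha$.} Now $v\to\infty$, so \eqref{main} is equivalent to \eqref{fixed}. Under A4, this is Lemma \ref{L:far} with $L=1$. Without A4, the upper bound is the boundedness of $p_0$. For the lower bound, suppose that $p_0\to0$ along a subsequence. Since $p_k\le\kappa(s)^kp_0$, we can let $L\to\infty$ so slowly that $L^{-1}\sum_{k<L}p_k\to0$. This contradicts Lemma \ref{L:far}, because $D(s_*)>0$. \qed

\subsection{Proof of Proposition \ref{P:sharp}}
Take $\bar s=s$. In the first case, use \eqref{tele2} with $f\ge\mathbf 1_{(1,\infty)}$. Together with \eqref{tail0}, \eqref{env} and \eqref{bj}, it gives
\[
\sqrt n\,u^{I(\beta)}\P(\tau_u\le n)\le C\sum_{j\le n}\theta^j\sqrt j\,\ee_{n-j}\to0 .
\]
In the second case, $\phi(\Pi_{n-1}Q_n)>2u$ forces $\tau_u\le n$, by the triangle inequality. Apply Proposition \ref{P:llt} to the open sets $\{a:\phi(av)>2\}$, and then Fatou's lemma. This gives
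\[
\liminf_{n\to\infty}\sqrt n\,u^{I(\beta)}\P(\tau_u\le n)\ge c\,\E\int\phi(aQ)^s\pi_s(da).
\]
By irreducibility and compactness, $\int\phi(av)^s\pi_s(da)\ge c|v|^s$. So the right side is infinite. \qed

\subsection{Proof of Theorem \ref{T:llt}}
For (b), apply Lemma \ref{L:far} with $L=1$ to $(n,s,t)$ and to $(n-1,s,t)$, and subtract.

For (a), it suffices to prove that along every admissible sequence with $s=\alpha$,
\begin{equation}\label{lower}
\liminf\sqrt n\,u^\alpha\,\P(\tau_u=n)\ge G_\alpha(w)D(\alpha)/\alpha .
\end{equation}
Indeed, by Theorem \ref{T:clt}, the conditional probabilities are then at least $1-o(1)$ times the Gaussian weights, uniformly on every window $|n-\rho t|\le T\sqrt t$. Both families have total mass $1+o(1)$, so Scheff\'e's argument gives (a).

Fix a small $\ee>0$. Choose a Lipschitz function $h$ with
\[
\mathbf 1\{r\le1-\ee,\ r'\ge1+\ee\}\le h(r,r')\le\mathbf 1\{r\le1<r'\}.
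\]
By Lemma \ref{L:two}, Proposition \ref{P:llt} and dominated convergence, the left side of \eqref{lower} is at least $G_\alpha(w)\sum_j\mathfrak m_\alpha(\tilde F_j)$. By invariance of $\pi_\alpha$, this series telescopes:
\[
\sum_{j\le J}\mathfrak m_\alpha(\tilde F_j)=\E\int\!\!\int_0^\infty h(rx,rx')\,\frac{dr}{r^{\alpha+1}}\,\pi_\alpha(da),\qquad x=\phi(aK_{J-1}),\quad x'=\phi(aK_J).
\]
The inner integral is at least
\[
\frac1\alpha\Big[\Big(\frac{x'}{1+\ee}\Big)^\alpha-\Big(\frac x{1-\ee}\Big)^\alpha\Big]^+\ge\frac{x'^\alpha-x^\alpha}\alpha-C\min(x'^\alpha-x^\alpha,\ \ee x'^\alpha).
\]
Since $0\le x'-x\le C\delta_J$ and $x'\le CZ_J$, the minimum is at most $C\sqrt\ee\,\delta_J^{\gamma/2}Z_J^{\alpha-\gamma/2}$. Using $Z_J\le2\max_{k\le J}(J-k+1)^2\delta_k$, independence and \eqref{mom}, we get
\[
\E\,\delta_J^{\gamma/2}Z_J^{\alpha-\gamma/2}\le C\sum_{k\le J}(J-k+1)^{2\alpha}\,\E\,\delta_J^{\gamma/2}\delta_k^{\alpha-\gamma/2}\le C\sum_{k\le J}(J-k+1)^{2\alpha}\kappa(\gamma/2)^{J-k}\le C .
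\]
By \eqref{en}, $\E\int(x'^\alpha-x^\alpha)\,\pi_\alpha(da)=c_J(\alpha)$, which tends to $D(\alpha)$. Hence $\sum_j\mathfrak m_\alpha(\tilde F_j)\ge D(\alpha)/\alpha-C\sqrt\ee$. Letting $\ee\to0$ proves \eqref{lower}. \qed

\begin{remark}\label{R:unif}
The asymptotic formulas of Theorems \ref{T:clt}, \ref{T:ld} and \ref{T:llt} are uniform over any family of gauges that satisfy N, share a Lipschitz constant, and form a closed set for locally uniform convergence. To see this, let $\phi$ vary along the sequences used above; by compactness we may assume that it converges. The upper bounds on $H_j$, $F_j$ and $\tilde F_j$ involve only the Lipschitz constant. By dominated convergence, these functions converge locally uniformly, and for $s\in[\alpha,\alpha']$ they do so uniformly in $j$. So $D$ is jointly continuous in $(s,\phi)$, and by \eqref{test} and \eqref{sums} we may replace $\phi$ by its limit in Lemmas \ref{L:near} and \ref{L:far} and in \eqref{lower}. In particular, the formulas are uniform over the unit vectors $y$ in cases (2) and (3) of Example \ref{E:N}.
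\end{remark}

\end{document}
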